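\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title[Sharp deviations for sequences of intermittent maps]{Sharp large and moderate deviations for arbitrary sequences of intermittent maps}
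\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics of large deviation probabilities for centered Birkhoff sums of Lipschitz observables along an arbitrary sequence of Liverani--Saussol--Vaienti maps. The parameters need only be bounded: they may exceed $1$ or approach $0$. Up to a factor close to $1$, a small relative change of the level and an exponentially small error, the probability equals an explicit sum over families of laminar phases. In particular, every bounded sequence satisfies a polynomial large deviations bound. For parameters at most $\alpha<1$ the same sum describes moderate deviations, and we also prove a Fuk--Nagaev inequality. One laminar phase does not suffice in general: we give examples in which any prescribed number of phases, or a number growing like a power of the time, is needed.
\end{abstract}

\maketitle

\section{Introduction}

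Deviation probabilities for intermittent maps typically decay polynomially, because an orbit can stay for a long time near the neutral fixed point. For the iterates of one map, large deviations bounds with the optimal exponent are given in \cite{MN08,Mel09,PS09}; optimal moment bounds in \cite{GM14}; and inequalities of Fuk--Nagaev type in \cite{DGM18}. For sequential compositions, loss of memory is established in \cite{AHNTV15} and sharpened in \cite{KL21,KL24}, while large and moderate deviations bounds are proved in \cite{NPT21} and improved in \cite{KL21}. For random compositions, \cite{BBD14,BBR19,BQT21} show that the fastest map controls the rate of mixing, and the preprint \cite{DHL25} derives quenched moment and concentration bounds from this effect.

In this article we replace the sequential upper bounds by an asymptotic formula. We compose the maps
\begin{equation}\label{eq:lsv}
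T_{\alpha_j}(x)=\begin{cases}x+2^{\alpha_j}x^{1+\alpha_j},&0\le x\le 1/2,\\ 2x-1,&1/2<x\le1,\end{cases}
\qquad 0\le\alpha_j\le\alpha,
\end{equation}
of Liverani, Saussol and Vaienti \cite{LSV99}. We write $x_j=T_{\alpha_j}\circ\dots\circ T_{\alpha_1}(x)$ and study
\[
\hS_n=\sum_{j=0}^{n-1}\big[\varphi(x_j)-m(\varphi(x_j))\big],
\]
where $m$ is Lebesgue measure. Nicol, Perez Pereira and T\"or\"ok \cite[Theorem 4.1]{NPT21} proved that, for $\alpha<1$ and $\varphi\in C^1$,
\begin{equation}\label{eq:npt}
m(|\hS_n|>\epsilon n)\le C_q\,n^{1-1/\alpha}(\log n)^{1/\alpha}\epsilon^{-2q},\qquad q>\max\{1,1/\alpha-1\}.
\end{equation}
Korepanov and Lepp\"anen \cite[Section 2]{KL21} removed the logarithm and allowed H\"older observables. Their power of $\epsilon$ is $\epsilon^{-1/\alpha}$ for $\alpha>1/2$ and $\epsilon^{-2(1/\alpha-1)}$ for $\alpha<1/2$. Both results need $\alpha<1$, and both depend on the sequence only through $\alpha$. They leave open the actual size of the probability for a given sequence.

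Our answer is the following. Call a maximal time interval during which the orbit stays in $[0,1/2]$ a laminar phase. To each time interval $I$ we attach an explicit weight $w(I)$ and the gain $\Phi(I)=\sum_{j\in I}[\varphi(0)-m(\varphi(x_j))]$. Put
\[
Q_n(t)=\sum_{k\ge1}\ \sum_{\substack{I_1<\dots<I_k\\ \Phi(I_1)+\dots+\Phi(I_k)>t}}w(I_1)\cdots w(I_k),
\]
where only families of sufficiently improbable phases are admitted; see \eqref{eq:Q}. Then for every $\alpha<\infty$ and $\epsilon,\delta>0$, for all large $n$ and $t\ge\epsilon n$,
\[
(1-\delta)\,Q_n((1+\delta)t)-e^{-cn}\ \le\ m(\hS_n>t)\ \le\ (1+\delta)\,Q_n((1-\delta)t)+e^{-cn},
\]
uniformly over all sequences with parameters in $[0,\alpha]$. This describes the probability whenever it is not exponentially small. We do not compute exponential rates.

The idea that polynomial deviations are produced by a few big jumps comes from the theory of heavy-tailed sums: see \cite{Nag79} for one jump and \cite{RBZ19,KM22} for several. We also use the cone of \cite{LSV99}, coupling in the spirit of \cite{You99,KL21}, and the truncation method of \cite{FN71}. Two further arguments handle arbitrary sequences. Lemma~\ref{lem:bad} finds a set of times which carries almost all of the Birkhoff sum and along which the system behaves as if $\alpha<1$. Lemma~\ref{lem:reduce} shows that one can neglect all families whose phases are not almost independent, including those of unbounded size.

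\subsection*{Improvements of earlier results}
In comparison with \cite{NPT21,KL21}:
\begin{itemize}
\item the upper bounds become matching upper and lower bounds, with the leading constant, for each sequence. This holds for large deviations (Theorem~\ref{th:LD}) and, if $\alpha<1$, at all scales $n^\tau$ with $\tau>\max\{1/2,\alpha\}$ (Theorem~\ref{th:MD});
\item for large deviations the hypothesis $\alpha<1$ is removed (Theorems~\ref{th:LD} and~\ref{th:unif}(a)). Boundedness of the parameters cannot be dropped (Remark~\ref{rem:sharp});
\item for $\alpha<1$ the uniform bound holds with the optimal power $\epsilon^{-1/\alpha}$, plus a Gaussian term when $\alpha\le1/2$ (Theorem~\ref{th:unif}(b)). It was suggested in \cite{NPT21} that the power in \eqref{eq:npt} is not optimal.
\end{itemize}
We evaluate $Q_n$ in two situations. For the random compositions of Section~\ref{sec:random} one phase dominates. In the examples of Section~\ref{sec:many}, many phases are needed.

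\section{Notation and assumptions}

Fix $0<\alpha<\infty$ and parameters $\alpha_j\in[0,\alpha]$, $j\ge1$. Let $T_j=T_{\alpha_j}$, and let $g_j:[0,1]\to[0,1/2]$ be the left inverse branch of $T_j$. It is increasing and concave, with $g_j'\le1$ and $g_j(x)\ge x/2$. The transfer operators with respect to $m$ are
\begin{equation}\label{eq:P}
P_jf(x)=g_j'(x)f(g_jx)+\tfrac12 f\big(\tfrac{1+x}2\big),\qquad \cP_{k,j}=P_j\cdots P_{k+1},
\end{equation}
with $\cP_{k,k}$ the identity. They preserve nonnegative nonincreasing functions.

Fix also $\alpha_0\in[0,1)$ with $\alpha_0\le\alpha$, and let $\bP$ be the probability measure with density $h_0(x)=(1-\alpha_0)x^{-\alpha_0}$. The choices $\alpha_0=0$ and $\alpha_0=\alpha<1$ give the measures $m$ and (normalized) $\widetilde m$ of \cite{NPT21}. Under $\bP$ the point $x_j$ has density $h_j=\cP_{0,j}h_0$. We write $\bP_{k,f}$ for the law of $(x_j)_{j\ge k}$ when $x_k$ has density $f$.

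The observables $\varphi_j:[0,1]\to\mathbb R$, $j\ge0$, may depend on time, and have Lipschitz constant at most $1$. Set
\[
\psi_j=\varphi_j-\bE\varphi_j(x_j),\qquad \hS_n=\sum_{j=0}^{n-1}\psi_j(x_j).
\]
Note that $|\psi_j(y)|\le\min\{1,\,y+\bE x_j\}$.

Up to the end of Section~\ref{sec:seq}, all constants, all terms $O(\cdot)$ and $o(\cdot)$, and all thresholds implicit in ``$n$ large'' are independent of $(\alpha_j)_{j\ge1}$ and $(\varphi_j)$.

\subsection*{Laminar phases}
A time $j$ is a \emph{visit} if $x_j>1/2$. Let $\cF_k$ be the $\sigma$-algebra that records which times $j<k$ are visits. For $a\le b$ put
\[
z_{a,b}=g_{a+1}\circ\dots\circ g_b(1),\qquad z_{a,a}=1 .
\]
There is no visit in $[a,b)$ if and only if $x_a\le z_{a,b}$. The number $z_{a,b}$ increases with $a$ and decreases with $b$.

Fix $n$. An \emph{interval} is a set of integers $I=[a,b)$ with $0\le a<b\le n$. It is a \emph{phase} of the orbit if it is a maximal subinterval of $[0,n)$ without visits. Write $z_I=z_{a,b}$ and
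\[
J_I=(z_{a,b+1},z_{a,b}]\quad\text{if }b<n,\qquad J_I=[0,z_{a,n}]\quad\text{if }b=n.
\]
Thus $I$ is a phase exactly when $x_a\in J_I$ and either $a=0$ or $a-1$ is a visit. The \emph{weight} and the \emph{gain} of $I$ are
\[
w(I)=\begin{cases}\frac12h_{a-1}(\frac12)\,|J_I|,&a>0,\\[2pt] \int_{J_I}h_0,&a=0,\end{cases}
\qquad\qquad \Phi(I)=\sum_{j\in I}\psi_j(0).
\]
We also use the majorant $v(I)=D|J_I|$ for $a>0$ and $v(I)=w(I)$ for $a=0$, where $D=2^{\alpha+1}$. A nonincreasing density is at most $2$ at the point $1/2$, so $w\le v$.

A \emph{family} $\cI$ is a set of disjoint intervals, no two of them adjacent. Its gain $\Phi(\cI)$ is the sum of the gains of its members, while $w(\cI)$ and $v(\cI)$ are the corresponding products. For a set $\cR$ of families we write $w(\cR)=\sum_{\cI\in\cR}w(\cI)$, and similarly for other weights.

Let $\eta>0$ satisfy $(1+\eta)\alpha_0\le1$. A family with $k\ge1$ members is \emph{admissible} if each member satisfies
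\[
z_I\le d_k:=\frac1{8D}\Big(\frac kn\Big)^{1+\eta}.
\]
The quantity that governs deviations is
\begin{equation}\label{eq:Q}
Q_n(t)=\sum_{\cI\text{ admissible},\ \Phi(\cI)>t}w(\cI).
\end{equation}
Its \emph{$k$-th term} is the contribution of the families with $k$ members. For a given $a$ the sets $J_{[a,b)}$ are disjoint. Hence, for $k\le n$,
\begin{equation}\label{eq:gammak}
\Gamma_k:=\sum_{z_I\le d_k}v(I)\le d_k^{1-\alpha_0}+Dnd_k\le\Big(1+\frac k8\Big)\Big(\frac kn\Big)^\eta\le 2k\Big(\frac kn\Big)^\eta .
\end{equation}
Since $k!\ge(k/e)^k$ and $e^2<8$, the $k$-th term of $Q_n(t)$ is at most
\begin{equation}\label{eq:kth}
\Gamma_k^k/k!\le e^{8-k}(k/n)^{\eta k}.
\end{equation}

\section{Background estimates and the martingale approximation}

The aim of this section is Proposition~\ref{prop:approx}, which approximates $\hS_n$ by the gain of its long phases. We start with the size of $z_{a,b}$.

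\begin{lema}\label{lem:z}
Let $\gamma>0$ and $N_\gamma(a,b)=\#\{a<j\le b:\alpha_j\le\gamma\}$. Then
\[
z_{a,b}\le C_\gamma\,(1+N_\gamma(a,b))^{-1/\gamma}.
\]
If $\alpha_j\ge\gamma$ for all $a<j\le b$, then $z_{a,b}\ge\frac12(1+\gamma(b-a))^{-1/\gamma}$.
\end{lema}

\begin{proof}
For $j\le b$ and $y=2z_{j-1,b}\in(0,1]$ we have
\begin{equation}\label{eq:incr}
(2z_{j-1,b})^{-\gamma}-(2z_{j,b})^{-\gamma}=y^{-\gamma}\big(1-(1+y^{\alpha_j})^{-\gamma}\big).
\end{equation}
The right side is positive and nonincreasing in $\alpha_j$. For $\alpha_j=\gamma$ it lies in $[1-2^{-\gamma},\gamma]$, by concavity of $s\mapsto1-(1+s)^{-\gamma}$. Sum over $a<j\le b$.
\end{proof}

As in \cite{LSV99}, let $\cC$ be the cone of positive, integrable, nonincreasing functions $f$ on $(0,1]$ for which $x^{\alpha+1}f(x)$ is nondecreasing. A probability density $f\in\cC$ is \emph{regular} if $D^{-1}\le f\le D$. Regular densities form a convex set. The next two lemmas are proved in the Appendix.

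\begin{lema}\label{lem:cone}
\textup{(a)} Both summands of $P_j$ in \eqref{eq:P} preserve $\cC$.

\textup{(b)} On $[1/2,1]$, a probability density $f\in\cC$ has Lipschitz constant at most $4(\alpha+1)$ and is bounded by $\min\{2,\,2D\int_0^1 xf(x)\,dx\}$.

\textup{(c)} Suppose that $x_k$ has a density in $\cC$, and let $j>k$. The conditional density of $x_j$, given which times in $[k,j)$ are visits, belongs to $\cC$. It is regular if $j-1$ is a visit.

\textup{(d)} For $a\le b$, the oscillation of $x_a$ on an atom of $\cF_b$ is at most $z_{a,b}$.
\end{lema}

Given $p>1$ and $K\ge1$, define the set of \emph{good times}
\[
G=G(p,K)=\{j\ge0:\ z_{a,j}\le K(j-a+1)^{-p}\text{ for all }0\le a\le j\},
\]
and write $|E|_G=\#(E\cap G)$. If $\alpha<1$, Lemma~\ref{lem:z} shows that all times are good for $p=1/\alpha$ and a suitable $K$. In general, if an interval $I$ meets $G$, then considering its last good time gives
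\begin{equation}\label{eq:zG}
z_I\le K|I|_G^{-p}.
\end{equation}

\begin{lema}[Loss of memory]\label{lem:memory}
Let $G=G(p,K)$. In \textup{(a)} and \textup{(b)}, either $f$ is regular, or $k=0$ and $f=h_0$.

\textup{(a)} There is $c>0$ such that $\cP_{k,j}f\ge c$ for all good $j\ge k$.

\textup{(b)} For each $\zeta>0$ there is $N$ such that $\|\cP_{k,j}f-h_j\|_{L^1(m)}\le\zeta$ whenever $|(k,j]|_G\ge N$.

\textup{(c)} If $\alpha<1$ and $p=1/\alpha$, then for all $j\ge k$ and every nonincreasing probability density $f\le D$,
\[
\|\cP_{k,j}(f-\one)\|_{L^1(m)}\le C(j-k+1)^{-p},\qquad \|\cP_{k,j}\one-h_j\|_{L^1(m)}\le C(j-k+1)^{1-p}.
\]
The constants do not depend on $k$ or $f$.
\end{lema}

The rates in (c) are due to Korepanov and Lepp\"anen \cite[Theorem 1.1]{KL21}.

The following lemma is what allows $\alpha\ge1$. It says that outside the good times the orbit is, on average, close to $0$.

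\begin{lema}\label{lem:bad}
For each $\zeta\in(0,1)$ there are $p>1$, $K\ge1$ and $c>0$ with the following property. For $n$ large, $k\le n$ and every probability density $f\in\cC$, the sum $U=\sum_{j\in[k,n)\setminus G(p,K)}x_j$ satisfies
\[
\bP_{k,f}(U>\zeta n)\le e^{-cn},\qquad \bE_{k,f}\,U\le\zeta n .
\]
\end{lema}

\begin{proof}
It suffices to show that $\bP_{k,f}(U>\zeta n/2)\le e^{-cn}$. Let $B\ge2$ be an integer and $\gamma=1-1/B$. Call an index $j\ge1$ \emph{fast} if $\alpha_j\le\gamma$. Call a block $[iB,(i+1)B)$ \emph{slow} if $(iB,(i+1)B]$ contains no fast index. We consider only blocks contained in $[k,n)$. They cover all but $2B\le\zeta n/6$ of its elements.

\emph{Slow blocks.} Relabel a slow block as $[0,B)$ and condition on the visits before it. For $1\le a\le B$ let $y_a$ be the conditional probability that $a-1$ is a visit. Since $B^{1/(B-1)}\le2$, Lemma~\ref{lem:z} gives $z_{a,b}\ge1/(4(1+b-a))$ for $1\le a\le b\le B$. By Lemma~\ref{lem:cone}(c), the conditional probability that $a-1$ is the last visit before $b$ is at least $y_az_{a,b}/D$. For fixed $b$ these events are disjoint, so
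\[
\sum_{a=1}^b\frac{y_a}{1+b-a}\le4D .
\]
Summing over $b\le B$ gives $\sum_ay_a\log(B-a+2)\le4DB$. Therefore
\[
\sum_a y_a\le\sqrt B+\frac{8DB}{\log B}\le \frac{CB}{\log B},
\]
with $C$ independent of $B$. By Azuma's inequality, outside an event of exponentially small probability the slow blocks contain at most $2Cn/\log B$ visits in total. If $[j,j+\ell)$ contains no visit, then $x_j\le z_{j,j+\ell}\le C_\alpha\ell^{-1/\alpha}$. Hence the sum of $x_j$ over the slow blocks is at most
\[
n\big(C_\alpha\ell^{-1/\alpha}+\ell/B+2C\ell/\log B\big).
\]
Choose $\ell$, and then $B$, so that this is at most $\zeta n/6$.

\emph{Other blocks.} Let $\rho=\zeta/(6B)$. Call $j$ \emph{sparse} if $N_\gamma(a,j)<\rho(j-a)$ for some $0\le a<j$. We use the covering argument familiar from the maximal ergodic theorem. Take the largest sparse $j\le n$ and a corresponding interval $(a,j]$, then the largest sparse index not exceeding $a$, and so on. The resulting disjoint intervals cover all sparse indices up to $n$. So at most $\rho n$ of these indices are both fast and sparse. Consequently, apart from blocks of total length at most $\zeta n/6$, every block that is not slow has a fast index $j'$ that is not sparse. For $j$ in such a block we have $|j-j'|\le B$, and so
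\[
N_\gamma(a,j)\ge\rho(j-a)-2B\qquad\text{for all }0\le a\le j .
\]
By Lemma~\ref{lem:z}, the whole block lies in $G(1/\gamma,K)$, with $K$ depending only on $B$ and $\rho$. It contributes nothing to $U$.
\end{proof}

\begin{coro}\label{cor:delta}
Let $\Delta(k,j)$ be the supremum of $|\cP_{k,j}f(x)-h_j(x)|$ over regular $f$ and $x\in[1/2,1]$. For each $\zeta>0$, the number of $j\in[k,n)$ with $\Delta(k,j)>\zeta$ is $o(n)$, uniformly in $k$. It is bounded if $\alpha<1$.
\end{coro}

\begin{proof}
Fix $p$ and $K$. By Lemma~\ref{lem:memory}(b) and the Lipschitz bound in Lemma~\ref{lem:cone}(b), only boundedly many good $j\ge k$ have $\Delta(k,j)>\zeta$. This settles the case $\alpha<1$. In general, take $G$ from Lemma~\ref{lem:bad} with a parameter $\zeta'$. Since $f\le D$, Lemma~\ref{lem:cone}(b) gives $\Delta(k,j)\le2D^2(\bE_{k,\one}x_j+\bE x_j)$. So at most $4D^2\zeta'n/\zeta$ times outside $G$ have $\Delta(k,j)>\zeta$, and $\zeta'$ is arbitrary.
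\end{proof}

We now cut $[0,n)$ after each visit. Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the smaller of $n$ and $1+\inf\{j\ge\sigma_i:x_j>1/2\}$. These are stopping times for $(\cF_k)$, and $\sigma_n=n$. Put $\cG_i=\cF_{\sigma_i}$. Let $\Lambda_i$ be the set of times in $[\sigma_i,\sigma_{i+1})$ that are not visits. The phases are the nonempty sets among $\Lambda_0,\dots,\Lambda_{n-1}$. By \eqref{eq:zG} and Lemma~\ref{lem:cone}(c), for $s>0$,
\begin{equation}\label{eq:tails}
\bP(|\Lambda_0|_G\ge s)\le(Ks^{-p})^{1-\alpha_0},\qquad \bP(|\Lambda_i|_G\ge s\mid\cG_i)\le DKs^{-p}\quad(i\ge1).
\end{equation}

For $\alpha<1$ and $t\ge1$ set
\[
H(t)=\sum_{1\le j\le t}j^{1-1/\alpha}.
\]
This is of order $1$, $\log(et)$ or $t^{2-1/\alpha}$ according as $\alpha<1/2$, $\alpha=1/2$ or $\alpha>1/2$. In all cases $H(t)\le Ct^\alpha$.

\begin{lema}\label{lem:mart}
Let $\alpha<1$ and $p=1/\alpha$. The martingale differences $X_i=\bE(\hS_n\mid\cG_{i+1})-\bE(\hS_n\mid\cG_i)$, $1\le i<n$, satisfy
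\begin{equation}\label{eq:mart}
\Big|\hS_n-\Phi(\Lambda_0)-\sum_{i=1}^{n-1}X_i\Big|\le CH(n),\qquad |X_i-\Phi(\Lambda_i)|\le CH(n).
\end{equation}
Moreover, there is $C_1\ge1$ such that for all $L\ge1$ and $\lambda,s>0$,
\begin{equation}\label{eq:chernoff}
\bP\Big(\Big|\sum_{i=1}^{n-1}X_i\one_{\{|\Lambda_i|<L\}}\Big|>s\Big)\le2\exp\big(-\lambda s+C_1n\lambda^2H(L)+C_1nL^{-p}e^{C_1\lambda L}\big).
\end{equation}
\end{lema}

\begin{proof}
Let $V_k=\sum_{j=k}^{n-1}\int\psi_j\,\cP_{k,j}\one\,dm$. Since $\int\psi_jh_j\,dm=0$ and $P_{k+1}\one\le D$, Lemma~\ref{lem:memory}(c) gives $|V_k|\le CH(n)$ and $|V_{k+1}-V_k|\le C$. Also $\sum_{j\le b}z_{j,b}\le C$ for every $b$. Hence, for $i\ge1$,
\[
\bE(\hS_n\mid\cG_i)=\hS_{\sigma_i}+V_{\sigma_i}+O(1).
\]
Here we used Lemma~\ref{lem:cone}(d) for the times before $\sigma_i$, and Lemmas~\ref{lem:cone}(c) and~\ref{lem:memory}(c) for the remaining times. During a phase $[a,b)$ we have $x_j\le z_{j,b}$, so $\hS_{\sigma_{i+1}}-\hS_{\sigma_i}=\Phi(\Lambda_i)+O(1)$ for all $i\ge0$. This proves \eqref{eq:mart}, and also $|X_i|\le C(|\Lambda_i|+1)$.

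Let $X_i'=X_i\one_{\{|\Lambda_i|<L\}}$, so that $|X_i'|\le CL$. By \eqref{eq:tails} and $\bE(X_i\mid\cG_i)=0$,
\[
|\bE(X_i'\mid\cG_i)|\le CL^{1-p},\qquad \bE(|X_i'|^2\mid\cG_i)\le CH(L),\qquad \bE(|X_i'|^{p+2}\mid\cG_i)\le CL^2 .
\]
The inequality $e^u\le1+u+u^2+|u|^{p+2}e^{|u|}$ now gives
\[
\bE(e^{\pm\lambda X_i'}\mid\cG_i)\le1+C\lambda^2H(L)+CL^{-p}\big(\lambda L+(\lambda L)^{p+2}e^{C\lambda L}\big).
\]
This is at most $\exp(C_1\lambda^2H(L)+C_1L^{-p}e^{C_1\lambda L})$. Iterating and applying Markov's inequality yields \eqref{eq:chernoff}.
\end{proof}

Large and moderate deviations will be treated together. Fix $\theta\in(0,1)$ and work in one of two regimes.
\begin{itemize}
\item[(L)] Here $\alpha$ is arbitrary and $\epsilon n\le t\le n$, with $\epsilon\in(0,1)$ fixed. The set $G=G(p,K)$ is given by Lemma~\ref{lem:bad} with $\zeta=\theta\epsilon$; if $\alpha<1$ we take $p=1/\alpha$ and all times good. The number $L$ is a large integer independent of $n$, and $\cE_n=e^{-cn}$.
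\item[(M)] Here $\alpha<1$ and $n^\tau\le t\le n$. We take $p=1/\alpha$ and all times good. We set $L=tn^{-\kappa}$, where $0<\kappa<\tau-\max\{1/2,\alpha\}$, and $\cE_n=\exp(-n^c)$.
\end{itemize}
The constant $c>0$ in $\cE_n$ may decrease from line to line, and in regime (L) it depends on $L$. ``For $L$ and $n$ large'' means that in (L) we first take $L$ large and then $n$ large, while in (M) we take $n$ large. In both regimes $1/L$ and $nL^{1-p}/t$ are then as small as we wish. In both regimes we also have
\begin{equation}\label{eq:gain}
\sum_{j\in E}|\psi_j(0)|\le|E|_G+\theta t\qquad\text{for every }E\subset[0,n).
\end{equation}
Call an interval \emph{long} if $|I|_G\ge L$, and put $k_1=\lfloor\theta t/L\rfloor$.

\begin{prop}\label{prop:approx}
For $L$ and $n$ large there is an event $\Omega$ with $\bP(\Omega^c)\le\cE_n$ on which there are at most $k_1$ long phases and
\[
\Big|\hS_n-\sum_{I\text{ a long phase}}\Phi(I)\Big|\le10\,\theta t .
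\]
\end{prop}

\begin{proof}
By \eqref{eq:tails}, the probability that at least $k_1$ of $\Lambda_1,\dots,\Lambda_{n-1}$ are long is at most
\[
\binom n{k_1}(DKL^{-p})^{k_1}\le(CnL^{1-p}/t)^{k_1}\le e^{-k_1}.
\]
So we may assume that there are at most $k_1$ long phases.

\emph{Regime} (M). Apply \eqref{eq:chernoff} with $\lambda=1/L$ and $s=\theta t$. Since $L\ge n^{\tau-\kappa}$, the exponent is $-\theta n^\kappa+O(1)$. Outside this event, \eqref{eq:mart} bounds the difference in the statement by $\theta t+L+C(k_1+1)H(n)$. The term $L$ accounts for $\Lambda_0$ if it is not long. As $H(n)=o(L)$ and $L=o(t)$, the bound is at most $2\theta t$.

\emph{Regime} (L). Split $G\cap[0,n)$ into consecutive groups $B_1,\dots,B_R$ of $L$ elements and a nonempty last group $B_{R+1}$ of at most $L$ elements. Let $j_r=\min B_r$. For $r\le R$ put
\[
B_r'=\{j\in B_r:\ [j_r,j)\text{ contains a visit}\},\qquad W_r=\sum_{j\in B_r'}\psi_j(x_j).
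\]
Let $k-1$ be the first visit at or after $j_r$. Given $\cF_k$, the density of $x_k$ is regular. By Lemma~\ref{lem:memory}(b), all but boundedly many terms of $W_r$ then have conditional mean at most $\theta\epsilon/2$ in absolute value. So $|\bE(W_r\mid\cF_{j_r})|\le\theta\epsilon L$ for $L$ large. Since $j_{r+1}$ is good, Lemma~\ref{lem:cone}(d) gives $|W_r-\bE(W_r\mid\cF_{j_{r+1}})|\le C$. Apply Azuma's inequality to the differences $\bE(W_r\mid\cF_{j_{r+1}})-\bE(W_r\mid\cF_{j_r})$, which are bounded by $2L$. Outside an event of probability $\cE_n$ we obtain
\begin{equation}\label{eq:W}
\Big|\sum_{r\le R}W_r\Big|\le2\theta t+Cn/L\le3\theta t .
\end{equation}

Next let
\[
\Sigma=\sum_{i<n}\min\{|\Lambda_i|_G,L\}\,\one_{\{|\Lambda_i|_G\ge\sqrt L\}} .
\]
The terms are bounded by $L$, and for $i\ge1$ their conditional means are at most $CL^{(1-p)/2}$. By Azuma's inequality, $\Sigma\le\theta t$ outside an event of probability $\cE_n$.

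Let $\Lambda$ be the union of the long phases. We compare $\bigcup_{r\le R}B_r'$ with $(G\cap[0,n))\setminus\Lambda$. A long phase can meet $B_r'$ only if $B_r$ is the first group it meets, so it contains at most $L$ points of $\bigcup_rB_r'$. A point of $B_r\setminus(B_r'\cup\Lambda)$ either is the first visit at or after $j_r$, or lies in a phase which contains $j_r$ and is not long. The symmetric difference of the two sets therefore has at most
\[
\Sigma+(\sqrt L+1)n/L+L\le2\theta t
\]
elements. Together with \eqref{eq:W}, this shows that the sum of $\psi_j(x_j)$ over $(G\cap[0,n))\setminus\Lambda$ is at most $5\theta t$ in absolute value.

If $j^*$ is the last good time of a phase $I$, then $\sum_{j\in I\cap G}x_j\le\sum_{j\le j^*}z_{j,j^*}\le C$. Hence
\[
\sum_{j\in G\cap\Lambda}|\psi_j(x_j)-\psi_j(0)|\le Cn/L\le\theta t .
\]
Finally, Lemma~\ref{lem:bad} gives $\sum_{j\in[0,n)\setminus G}(|\psi_j(x_j)|+|\psi_j(0)|)\le3\theta t$ outside an event of probability $\cE_n$. Adding the three bounds finishes the proof.
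\end{proof}

\section{Sharp large and moderate deviations estimates}

\subsection{Sequential dynamical systems}\label{sec:seq}

Recall that $Q_n$ is defined by \eqref{eq:Q} and involves a parameter $\eta$. All statements below are uniform over sequences $(\alpha_j)_{j\ge1}$ in $[0,\alpha]$ and observables with Lipschitz constant at most $1$. Lower tails are obtained by changing the sign of the observables.

\begin{teo}[Sequential LD]\label{th:LD}
Let $0<\alpha<\infty$ and $\epsilon,\delta\in(0,1)$. There is $\eta_0>0$ such that for each $\eta\in(0,\eta_0)$ there are $c>0$ and $n_0$ for which
\begin{equation}\label{eq:main}
(1-\delta)\,Q_n\big((1+\delta)t\big)-e^{-cn}\le\bP(\hS_n>t)\le(1+\delta)\,Q_n\big((1-\delta)t\big)+e^{-cn}
\end{equation}
whenever $n\ge n_0$ and $t\ge\epsilon n$. If $\alpha<1$, one can take $\eta_0=1/\alpha-1$.
\end{teo}

\begin{teo}[Sequential moderate deviations]\label{th:MD}
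Let $0<\alpha<1$, $\max\{1/2,\alpha\}<\tau\le1$, $0<\eta<\tau/\alpha-1$ and $\delta\in(0,1)$. There are $c>0$ and $n_0$ such that \eqref{eq:main}, with $\exp(-n^c)$ in place of $e^{-cn}$, holds whenever $n\ge n_0$ and $t\ge n^\tau$.
\end{teo}

We also have bounds that do not refer to the particular sequence.

\begin{teo}[Uniform bounds]\label{th:unif}
\textup{(a)} For every $\alpha<\infty$ and $\epsilon>0$ there are $\eta>0$ and $C$ such that $\bP(|\hS_n|>\epsilon n)\le Cn^{-\eta}$ for all $n\ge1$.

\textup{(b)} If $\alpha<1$, there is $C$ such that for all $n\ge1$ and $t\ge1$,
\[
\bP(|\hS_n|>t)\le Cnt^{-1/\alpha}+C\exp\Big(-\frac{t^2}{CnH(t)}\Big).
\]
\end{teo}

\begin{rem}
For $\alpha<1/2$, part (b) gives
\[
\bP(|\hS_n|>\epsilon n)\le C\epsilon^{-1/\alpha}n^{1-1/\alpha}+Ce^{-\epsilon^2n/C}.
\]
Corollary~\ref{cor:quenched}, applied to a constant sequence, shows that both powers in the first term are optimal. For $\alpha>1/2$ the exponential in (b) is dominated by the first term, and we recover the bound of \cite{KL21} for Lipschitz observables. The stationary analogue of (b) is in \cite{DGM18}.
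\end{rem}

\begin{rem}\label{rem:sharp}
The restrictions in these theorems are needed. Take $\bP=m$.

(i) The parameters must be bounded. If $\alpha_j=j+3$ and $x\le1/5$, then by induction $x\le x_j\le e^{1/8}x$ for all $j$. For $\varphi_j(x)=x$, the Birkhoff averages on $[0,1/20]$ and on $[1/8,1/5]$ differ by more than $1/20$. So $\hS_n/n$ does not even tend to $0$ in probability.

(ii) If $\alpha\ge1$, the exponent in Theorem~\ref{th:unif}(a) must depend on $\epsilon$. Apply Corollary~\ref{cor:quenched} to constant sequences with parameter close to $1$.

(iii) The change of level in \eqref{eq:main} cannot be omitted, even for a single map with $\alpha<1$. Let $\varphi(0)=0$, with a small positive slope on $[0,1/2]$ and slope $-1$ on $[1/2,1]$. By Lemma~\ref{lem:memory}(a), $\psi_j(0)\ge c>0$. For $t=\Phi([0,n))$ we have $Q_n(t)=0$. But $\hS_n>t$ on $(0,z_{0,n}]$, a set of measure of order $n^{-1/\alpha}$.
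\end{rem}

We prove Theorems~\ref{th:LD} and~\ref{th:MD} together, in regimes (L) and (M) respectively, with $\theta=\delta/30$. We may assume $t\le n$, since neither $\hS_n$ nor any gain exceeds $n$. In regime (L) let $\eta_0=\min\{p,1/\alpha_0\}-1$, with $1/0=\infty$. In regime (M) choose $\kappa$ so small that also $\tau-\kappa>(1+\eta)\alpha$. In both regimes $p'=p/(1+\eta)>1$, and $nL^{1-p'}/t$ is as small as we wish for $L$ and $n$ large. In the three lemmas that follow, constants denoted by $C$ do not depend on $L$ or $n$. By \eqref{eq:gammak},
\begin{equation}\label{eq:gammaL}
\Gamma_k\le2kL^{-\eta}\qquad\text{for }k\le k_1 .
\end{equation}

Let $\cI$ be a family with members $I_i=[a_i,b_i)$, $1\le i\le k$, listed from left to right. Let $E_i$ be the event that $I_1,\dots,I_i$ are phases, with $E_0$ the whole space. Write
\[
E_\cI=E_k,\qquad \pi_i=\bP(E_i\mid E_{i-1}),\qquad \pi(\cI)=\bP(E_\cI)=\pi_1\cdots\pi_k .
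\]
For $\xi\in(0,1]$, call $\cI$ \emph{$\xi$-anchored} if $\min\{\pi_i,w(I_i)\}\ge\xi v(I_i)$ for every $i$.

\begin{lema}\label{lem:families}
\textup{(a)} We have $\pi_i\le v(I_i)$. In particular $\pi(\cI)\le v(\cI)$.

\textup{(b)} There is $\xi_*>0$, independent of $L$ and $n$, such that $\cI$ is $\xi_*$-anchored whenever each $a_i$ satisfies $a_i=0$ or $a_i-1\in G$.

\textup{(c)} If $\cI$ is $\xi$-anchored and $I\notin\cI$, then $\bP(I\text{ is a phase}\mid E_\cI)\le D^2\xi^{-1}v(I)$.
\end{lema}

\begin{proof}
For $i\ge2$ put $l=b_{i-1}+1$. Then $E_{i-1}\in\cF_l$, and $l-1$ is a visit on $E_{i-1}$. So the conditional density $f$ of $x_l$ given $E_{i-1}$ is regular. For $i=1$ put $l=0$ and $f=h_0$. In both cases
\begin{equation}\label{eq:pii}
\pi_i=\int_{J_{I_i}}f\quad\text{if }a_i=l,\qquad
\pi_i=\frac12\int_{J_{I_i}}\cP_{l,a_i-1}f\Big(\frac{1+y}2\Big)\,dy\quad\text{if }a_i>l .
\end{equation}
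Parts (a) and (b) follow from Lemmas~\ref{lem:cone}(b) and~\ref{lem:memory}(a).

For (c), we may assume that $\cI\cup\{I\}$ is a family, since otherwise the probability is $0$. If $I$ is its last member, use (a). Otherwise let $I_i$ be the member following $I$, and let $E'=E_i\cap\{I\text{ is a phase}\}$. By (a),
\[
\bP(E')\le\bP(E_{i-1})\,v(I)\,v(I_i)\le\xi^{-1}v(I)\,\bP(E_i).
\]
This suffices if $i=k$. If $i<k$, the conditional densities of $x_{b_i+1}$ given $E'$ and given $E_i$ are both regular. So the two conditional probabilities that $I_{i+1},\dots,I_k$ are phases differ by a factor of at most $D^2$.
\end{proof}

\begin{lema}\label{lem:lower}
Fix $\xi\in(0,1]$, and let $L$ and $n$ be large. Let $1\le k\le k_1$ and $s\in\mathbb R$. If $\cR$ is a set of $\xi$-anchored admissible families, each with at most $k$ members and gain greater than $s$, then
\[
\pi(\cR)\le\frac{4^k}{1-\theta}\big(\bP(\hS_n>s-13\theta t)+\cE_n\big).
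\]
The factor $4^k$ can be omitted if $k\le1/\theta$.
\end{lema}

\begin{proof}
For $\cI\in\cR$ let $E_\cI'$ be the part of $E_\cI$ on which
\begin{itemize}
\item the long phases not in $\cI$ contain at most $\theta t$ good times in total, and
\item fewer than $\theta k$ phases $I\notin\cI$ satisfy $z_I\le d_k$.
\end{itemize}
By \eqref{eq:zG}, the intervals with a given left endpoint $a$ and with $|I|_G\ge u$ have total $v$-weight at most $DKu^{-p}$ if $a>0$, and at most $(Ku^{-p})^{1-\alpha_0}$ if $a=0$. Hence
\[
\sum_{I\text{ long}}v(I)\min\{|I|_G,t\}\le CnL^{1-p}+o(t).
\]
By Lemma~\ref{lem:families}(c), \eqref{eq:gammaL} and Markov's inequality,
\[
1-\bP(E_\cI'\mid E_\cI)\le\frac{D^2}{\xi\theta}\big(CnL^{1-p}/t+o(1)+2L^{-\eta}\big)\le\theta .
\]
On $E_\cI'$, the union of the members of $\cI$ and the union of the long phases differ in at most $kL+\theta t\le2\theta t$ good times. By \eqref{eq:gain} and Proposition~\ref{prop:approx},
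\[
E_\cI'\subset\{\hS_n>s-13\theta t\}\cup\Omega^c .
\]
A point of $E_\cI'$ has at most $2k$ phases with $z_I\le d_k$, and every family in $\cR$ made of phases of this point is a subset of them. So each point lies in at most $4^k$ of the sets $E_\cI'$. If $k\le1/\theta$, then on $E'_\cI$ the family $\cI$ is exactly the set of phases with $z_I\le d_k$, and the sets $E'_\cI$ are disjoint. Summing over $\cI$ proves the lemma.
\end{proof}

The next lemma is the main step. It reduces both the true probabilities $\pi$ and the weights $w$ to a class of families on which they almost agree. The error is measured against the deviation probability itself, at a slightly lower level, so no a priori knowledge of its size is required.

\begin{lema}\label{lem:reduce}
There is $\xi>0$ such that the following holds for $L$ and $n$ large. Let $t/2\le s\le2t$. Let $\cA$ be the set of admissible families with at most $k_1$ members and gain greater than $s$, and put
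\[
Z=\min\big\{Q_n(s-7\theta t),\ \bP(\hS_n>s-20\theta t)+\cE_n\big\}.
\]
Then there is a set $\cW\subset\cA$ of $\xi$-anchored families, each with at most $1/\theta$ members, such that
\[
|\pi(\cW)-w(\cW)|\le\theta\,w(\cW),\qquad \pi(\cA\setminus\cW)\le2\theta Z,\qquad w(\cA\setminus\cW)\le2\theta Z .
\]
\end{lema}

\begin{proof}
\emph{Step 1: pruning.} Put $\lambda_j=2(K/d_j)^{1/p}=C(n/j)^{1/p'}$. By \eqref{eq:zG}, a family with $j\ge1$ members is admissible if each member has $|I|_G\ge\lambda_j/2$.

To \emph{prune} a family with at most $k_1$ members, order the members by decreasing $|I|_G$. Find the largest $j$ such that the $j$-th member has $|I|_G\ge\lambda_j$, and keep the first $j$ members; keep none if there is no such $j$. Each member kept has $|I|_G\ge\lambda_j$. The number of good times in the discarded members is at most
\begin{equation}\label{eq:prune}
\sum_{i\le k_1}\lambda_i\le Cn^{1/p'}(t/L)^{1-1/p'}=Ct\,(nL^{1-p'}/t)^{1/p'}\le\theta t .
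\end{equation}

\emph{Step 2: cores and trimmings.} Fix $k\le k_1$ and put $r=\lfloor\theta t/k\rfloor$. Since $\theta t/k\ge L\ge1$, we have $r\ge\theta t/(2k)$. Let $\cI\in\cA$ have $k$ members. Its \emph{core} $\cI^\circ$ is obtained as follows:
\begin{itemize}
\item discard the $\lfloor\theta k\rfloor$ members of smallest gain;
\item discard the remaining members with $|I|_G<2r$;
\item prune what is left.
\end{itemize}
Ties are broken from left to right. A \emph{trimming} of the core is obtained by replacing each member $[a,b)$ with $a>0$ by an interval $[a',b)$, where $a'-1$ is one of the first $r$ good times of $[a,b)$. A member with $a=0$ is left as it is.

The first operation leaves gain at least $(1-\theta)\Phi(\cI)>s-2\theta t$. The other two operations and the trimming together remove at most $4\theta t$ good times. By \eqref{eq:gain}, every trimming has gain greater than $s-7\theta t>0$. In particular it is not empty. Each member keeps at least half of its good times, so the trimming is admissible by Step~1. It is $\xi_*$-anchored by Lemma~\ref{lem:families}(b).

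Let $\cK_k$ be the set of all cores, and $\cR_k$ the set of all trimmings, obtained from families in $\cA$ with $k$ members. We have $v(\cR_k)\le\xi_*^{-k}\min\{w(\cR_k),\pi(\cR_k)\}$. The definition of $Q_n$ and Lemma~\ref{lem:lower} therefore give
\begin{equation}\label{eq:Rk}
v(\cR_k)\le C^kZ .
\end{equation}

\emph{Step 3: counting.} Trimming does not decrease $v$, because $J_{[a,b)}$ is the image of $J_{[a',b)}$ under $g_{a+1}\circ\dots\circ g_{a'}$ and $g_j'\le1$. A core with $j$ members not starting at $0$ has exactly $r^j$ trimmings.

Conversely, fix $\cJ\in\cR_k$, with $j$ members not starting at $0$. Let $N_1,\dots,N_j$ be the numbers of possible left endpoints of these members before trimming. In regime (M) we have $N_i\le r$. In regime (L) the possible endpoints of different members lie in disjoint ranges, since trimming does not move right endpoints. Thus $\sum N_i\le n\le t/\epsilon$. In both regimes $\sum N_i\le Ckr$, so
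\[
\prod_i\frac{N_i}r\le\exp\Big(\sum_i\frac{N_i}r\Big)\le e^{Ck}.
\]
Bound the $v$-weight of each core by the average over its trimmings, and use \eqref{eq:Rk}:
\begin{equation}\label{eq:Kk}
v(\cK_k)\le\sum_{\cJ\in\cR_k}v(\cJ)\prod_i\frac{N_i}{r}\le C^kZ .
\end{equation}

\emph{Step 4: families that differ from their core.} If $\cI$ has $k$ members and $\cI\ne\cI^\circ$, then at least $\max\{1,\lfloor\theta k\rfloor\}\ge\theta k/2$ members were discarded. Each of them has $z_I\le d_k$. By \eqref{eq:gammaL} and \eqref{eq:Kk}, the total $v$-weight of all such families in $\cA$ is at most
\begin{equation}\label{eq:notcore}
\sum_{k\le k_1}v(\cK_k)\sum_{i\ge\theta k/2}\frac{\Gamma_k^i}{i!}\le Z\sum_{k\ge1}\big(Ce^2L^{-\eta\theta/2}\big)^k\le\theta Z .
\end{equation}

\emph{Step 5: families equal to their core.} These have $k<1/\theta$ members. By \eqref{eq:Kk} their total $v$-weight is at most $CZ$. Let $\zeta\in(0,1/2)$; the constants $C$ below do not depend on $\zeta$. Call a member $I_i$, $i\ge2$, \emph{exceptional} if
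\[
a_i=b_{i-1}+1\qquad\text{or}\qquad\Delta(b_{i-1}+1,a_i-1)>\zeta^2 .
\]
By Corollary~\ref{cor:delta}, for $n$ large and a given $b_{i-1}$, this happens for at most $\zeta t\le C\zeta r$ values of $a_i$. Repeat the count of Step~3 for the families whose $i$-th member is exceptional. The trimming determines $b_{i-1}$, so one of the factors in the product in \eqref{eq:Kk} is now at most $C\zeta$. Summing over $i$ and $k$, the families with an exceptional member have total $v$-weight at most $C\zeta Z$.

Suppose that $I_i$ is not exceptional and $a_i>0$. We have $J_{I_i}\subset[0,d_k]$, and $d_k\to0$ as $n\to\infty$. By \eqref{eq:pii} and the Lipschitz bound for $h_{a_i-1}$, for $n$ large,
\[
|\pi_i-w(I_i)|\le\zeta^2|J_{I_i}| .
\]
If $w(I_i)<\zeta|J_{I_i}|$, then both $\pi_i$ and $w(I_i)$ are at most $2\zeta v(I_i)$. The families with such a member therefore have total $\pi$-weight and total $w$-weight at most $C\zeta Z$.

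Let $\cW$ consist of the remaining families equal to their core. Their members satisfy $|\pi_i-w(I_i)|\le\zeta w(I_i)$; note that $\pi_1=w(I_1)$ if $a_1=0$. These families are $\xi$-anchored with $\xi=\zeta/(2D)$. Choose $\zeta$, independently of $L$ and $n$, so small that $2C\zeta\le\theta$ and $(1\pm\zeta)^{1/\theta}\in[1-\theta,1+\theta]$. Together with \eqref{eq:notcore}, this gives the three stated bounds.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:LD} and~\ref{th:MD}]
For the upper bound, take $s=t-12\theta t$ in Lemma~\ref{lem:reduce}. On $\Omega\cap\{\hS_n>t\}$ the long phases form a family with at most $k_1$ members and gain greater than $t-10\theta t$. Prune it. By \eqref{eq:prune} and \eqref{eq:gain} the result has gain greater than $s$, so it belongs to $\cA$. Hence
\[
\bP(\hS_n>t)\le\pi(\cA)+\cE_n\le(1+\theta)w(\cW)+2\theta Z+\cE_n\le(1+3\theta)\,Q_n(t-19\theta t)+\cE_n .
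\]

For the lower bound, take $s=t+20\theta t$. By \eqref{eq:kth}, the terms of $Q_n(s)$ with $k>k_1$ add up to at most $e^{8-k_1}\le\cE_n$. Use Lemma~\ref{lem:reduce}, and then Lemma~\ref{lem:lower} with $\cR=\cW$ and $k=\lfloor1/\theta\rfloor$:
\[
Q_n(s)\le\frac{\pi(\cW)}{1-\theta}+2\theta Z+\cE_n\le\big((1-\theta)^{-2}+2\theta\big)\big(\bP(\hS_n>t)+\cE_n\big)+\cE_n .
\]
Since $Q_n$ is nonincreasing and $\theta=\delta/30$, both inequalities in \eqref{eq:main} follow after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unif}]
(a) By \eqref{eq:kth}, $Q_n(t)\le\sum_ke^{8-k}(k/n)^\eta\le Cn^{-\eta}$ for all $t$. Apply Theorem~\ref{th:LD} to $\pm\varphi_j$.

(b) Let $p=1/\alpha$. We may assume that $C_2n^\alpha\le t\le n$ for a large constant $C_2$, since the bound is trivial otherwise. Put $L=t/(4C_1)$, with $C_1$ from Lemma~\ref{lem:mart}. For $C_2$ large we have $L^p\ge en$, and the error $CH(n)$ in \eqref{eq:mart} is at most $t/4$. By \eqref{eq:tails}, the probability of a phase of length at least $L$ is at most $CL^{1-p}+CnL^{-p}\le Cnt^{-p}$. If there is no such phase and $|\hS_n|>t$, then the sum in \eqref{eq:chernoff} exceeds $t/2$ in absolute value. Take $s=t/2$ and
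\[
\lambda=\min\Big\{\frac t{4C_1nH(L)},\ \frac{\log(L^p/n)}{C_1L}\Big\}.
\]
The exponent in \eqref{eq:chernoff} is at most
\[
C_1-\frac{\lambda t}4=C_1-\min\Big\{\frac{t^2}{16C_1nH(L)},\ \log\frac{L^p}n\Big\}.
\]
Since $H(L)\le H(t)$, this gives the claim.
\end{proof}

\subsection{Random dynamical systems}\label{sec:random}

We illustrate Theorem~\ref{th:LD} by evaluating $Q_n$ along a typical random sequence. Let $0<\gamma<1$ and $\gamma\le\alpha<\infty$. Let $\nu$ be an ergodic shift-invariant probability measure on $[\gamma,\alpha]^{\mathbb Z}$ with $\rho:=\nu(\omega_1=\gamma)>0$. Take $\alpha_j=\omega_j$ for $j\ge1$, and $\bP=m$. This includes the Bernoulli compositions of \cite{NPT21}, whose quenched bound decays like $n^{1-1/\alpha}(\log n)^{1/\alpha}$.

\begin{coro}[Quenched LD]\label{cor:quenched}
Let $\varphi$ be Lipschitz. The limits
\[
\bar\varphi=\lim_{n\to\infty}\frac1n\sum_{j<n}m(\varphi h_j),\qquad \bar h=\lim_{n\to\infty}\frac1n\sum_{j<n}h_j(1/2)>0
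\]
exist and are constant $\nu$-almost surely. If $d:=\varphi(0)-\bar\varphi>0$, then for $\nu$-almost every $\omega$ and all $0<u<1$,
\[
m\Big(\frac1n\sum_{j<n}\varphi(x_j)>\bar\varphi+ud\Big)\sim\frac{\bar h\,(1-u)}{4(\gamma\rho u)^{1/\gamma}}\;n^{1-1/\gamma}.
\]
\end{coro}

\begin{proof}
We may assume that $\varphi$ has Lipschitz constant at most $1$. Use the two-sided sequence $\omega$ to define $z_{a,b}$ for all integers $a\le b$. Let $G'$ be the stationary set of those $j$ for which $z_{a,j}\le K(j-a+1)^{-1/\gamma}$ for all $a\le j$. By Lemma~\ref{lem:z} and the ergodic theorem, $\nu(0\in G')>0$ for $K$ large. The nonnegative elements of $G'$ lie in $G(1/\gamma,K)$. For fixed $N$, the density of the $j$ such that $(j-M,j]$ contains at least $N$ points of $G'$ tends to $1$ as $M\to\infty$. By Lemmas~\ref{lem:memory}(b) and~\ref{lem:cone}(b), replacing $h_j$ by $\cP_{j-M,j}\one$ therefore changes the two averages by an asymptotically arbitrarily small amount. The ergodic theorem applies to the modified averages, so the limits exist and are constant. Lemma~\ref{lem:memory}(a) gives $\bar h>0$.

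We claim that almost surely, uniformly in $0\le a<b\le n$,
\begin{equation}\label{eq:rand}
\Phi([a,b))=d\,(b-a)+o(n),\qquad (2z_{a,b})^{-\gamma}=\gamma\rho\,(b-a)+o(n).
\end{equation}
The first relation is immediate. For the second (compare \cite{BB16}), fix $y_0\in(0,1)$. The right side of \eqref{eq:incr} is at most $\gamma$, and $y\le y_0$ for all but boundedly many $j\le b$. When $y\le y_0$, the right side lies between $\gamma(1-y_0^\gamma)\one_{\{\omega_j=\gamma\}}$ and $\gamma y_0^{\omega_j-\gamma}$. The means of both bounds tend to $\gamma\rho$ as $y_0\to0$, so the ergodic theorem gives the claim.

Let $\eta<1/\gamma-1$ and $t=udn$. By \eqref{eq:rand}, for $n$ large every single interval with gain greater than $t$ is admissible. Since $\sum_{b=b_0}^n|J_{[a,b)}|=z_{a,b_0}$, the first term of $Q_n(t)$ is asymptotic to
\[
\sum_{1\le a\le(1-u)n}\tfrac12h_{a-1}(\tfrac12)\cdot\tfrac12(\gamma\rho un)^{-1/\gamma}\sim\frac{\bar h\,(1-u)}{4(\gamma\rho u)^{1/\gamma}}\;n^{1-1/\gamma}.
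\]
For fixed $k\ge2$, a family counted in the $k$-th term has a member of length at least $t/k$. So this term is $O(n^{1-1/\gamma}\Gamma_k^{k-1})=o(n^{1-1/\gamma})$. By \eqref{eq:kth}, the terms with $k\ge k_0$ add up to $O(n^{-\eta k_0})$, which is negligible for large $k_0$. Finally, $\hS_n$ differs from $\sum_{j<n}(\varphi(x_j)-\bar\varphi)$ by a constant that is $o(n)$. Apply Theorem~\ref{th:LD} and let $\delta\to0$.
\end{proof}

\section{The role of multiple laminar phases}\label{sec:many}

In Corollary~\ref{cor:quenched} only the first term of $Q_n$ matters. We now show that no fixed number of terms suffices in general. Changing a vanishing proportion of the maps can multiply the polynomial exponent by any positive integer, or make the decay stretched exponential.

Let $0<\alpha<1$ and $\bP=m$, and let $\mu_\alpha$ be the absolutely continuous invariant probability measure of $T_\alpha$. Let $\varphi$ have Lipschitz constant at most $1$ and satisfy $d:=\varphi(0)-\mu_\alpha(\varphi)>0$. Let $n=N\ell$, where $\ell$ is a perfect square. Call the sets $(i\ell,i\ell+\sqrt\ell\,]$, $i\ge0$, \emph{barriers}. Put $\alpha_j=0$ on the barriers and $\alpha_j=\alpha$ for all other $j\ge1$. This sequence depends on $\ell$, which is allowed because Theorem~\ref{th:LD} is uniform in the sequence.

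\begin{prop}\label{prop:many}
Fix $0<u<1$ and let $\ell\to\infty$. Suppose that either $N$ is fixed and $uN\notin\mathbb Z$, or $N\to\infty$ and $\log N=O(\log\ell)$. Then
\[
\log m(\hS_n>udn)\sim-\Big(\frac1\alpha-1\Big)\lceil uN\rceil\log\ell .
\]
\end{prop}

\begin{proof}
Let $p=1/\alpha$ and $0<\eta<p-1$. By Lemma~\ref{lem:memory}(c), $h_j$ is close in $L^1$ to the density of $\mu_\alpha$ when $j$ is far from the preceding barrier. So $\sum_{j<n}|\psi_j(0)-d|=o(n)$, and $\Phi(\cI)=d\sum_{I\in\cI}|I|+o(n)$ uniformly over all families. Choose $0<u_-<(1-\delta)u<(1+\delta)u<u_+<1$ and put $k_\pm=\lceil u_\pm N\rceil$.

\emph{Lower bound.} For each $0\le i<k_+$ choose an interval $[a,b)$ such that both $a-i\ell$ and $(i+1)\ell-b$ lie in $[\zeta\ell,2\zeta\ell]$. For small $\zeta$ the resulting family has gain greater than $(1+\delta)udn$. Its members avoid the barriers, so $z_{a,b}\sim\frac12(\alpha(b-a))^{-p}$ by \eqref{eq:incr}. The family is therefore admissible, since $k_+/n\ge u/\ell$ and $1+\eta<p$. By the same asymptotics and Lemma~\ref{lem:memory}(a), the choices for one value of $i$ have total weight at least $c\ell^{1-p}$. Thus
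\[
Q_n((1+\delta)udn)\ge(c\ell^{1-p})^{k_+}.
\]

\emph{Upper bound.} The function $k\mapsto(k/n)^k$ decreases for $k\le n/e$. So by \eqref{eq:kth}, the terms of $Q_n((1-\delta)udn)$ with $k\ge k_-$ add up to at most $C\ell^{-\eta k_-}+Ce^{-n/e}$.

Let now $k<k_-$. For $I=[a,b)$ let $\beta(I)$ be the number of barriers contained in $(a,b]$. Then
\[
z_I\le2^{-\beta(I)\sqrt\ell},\qquad |I|\le(\beta(I)+1)\ell+\sqrt\ell .
\]
The second inequality shows that a family counted in the $k$-th term has $k+\sum_I\beta(I)\ge k_-$. With $y=\ell^\eta$, the $k$-th term is therefore at most
\[
\frac{y^{k-k_-}}{k!}\Big(\sum_{z_I\le d_k}v(I)\,y^{\beta(I)}\Big)^k
\le\frac{y^{k-k_-}}{k!}\Big(\Gamma_k+Dn\sum_{j\ge1}\big(y2^{-\sqrt\ell}\big)^j\Big)^k\le(3e)^k\ell^{-\eta k_-}.
\]
Here we used $\Gamma_k\le2k/y$ and $n\le\ell^{O(1)}$. Altogether,
\[
Q_n((1-\delta)udn)\le C^N\ell^{-\eta k_-}.
\]

Since $N\log\ell=o(n)$, the exponential errors in Theorem~\ref{th:LD} are negligible. Take logarithms, and let $u_\pm\to u$ and $\eta\to p-1$.
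\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
(a) Both summands preserve nonincreasing positive functions, since $g_j$ is increasing and concave. With $y=g_j(x)$ and $s=(2y)^{\alpha_j}$,
\[
x^{\alpha+1}g_j'(x)f(y)=\frac{(1+s)^{\alpha+1}}{1+(1+\alpha_j)s}\;y^{\alpha+1}f(y),
\]
and the fraction is nondecreasing in $s$ because $\alpha_j\le\alpha$. With $y=(1+x)/2$ we have $x^{\alpha+1}f(y)=(x/y)^{\alpha+1}y^{\alpha+1}f(y)$, and $x/y$ is increasing in $x$.

(b) Monotonicity gives $f(1/2)\le2$ and $f(1)\le2\int xf$. The cone condition gives $f(1/2)\le Df(1)$. For $1/2\le x<y\le1$ it also gives
\[
0\le f(x)-f(y)\le f(x)\big(1-(x/y)^{\alpha+1}\big)\le4(\alpha+1)(y-x).
\]

(c) The conditional density is obtained by applying, at each step, the summand of \eqref{eq:P} for the branch taken, and then normalizing. If the last branch is the right one, the ratio of the supremum to the infimum is at most $D$, because $f(1/2)\le Df(1)$ for $f\in\cC$.

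(d) Each inverse branch of $T_j$ maps an interval of length at most $u$ to an interval of length at most $g_j(u)$, since $g_j$ is concave and $g_j(u)\ge u/2$. Apply this for $j=b,b-1,\dots,a+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:memory}]
We use two inequalities for an integrable nonincreasing function $u\ge0$. First, $\frac12u(\frac12)\le\int u$, so for $l<j$,
\begin{equation}\label{eq:deep}
\int_0^{z_{l+1,j}}P_{l+1}u\le\int_0^{z_{l,j}}u+z_{l+1,j}\int_0^1u .
\end{equation}
Second, if $i=j-\ell$ and $c_\ell=2^{-\ell}/((2+\alpha)\ell)$, then
\begin{equation}\label{eq:spread}
\cP_{i,j}u\ge c_\ell\int_{z_{i,j}}^1u .
\end{equation}
Indeed, every point of $(z_{i,j},1]$ has a visit in $[i,j)$, so the integral is at most $\sum_{i\le l<j}\cP_{i,l}u(\frac12)$. For each such $l$, \eqref{eq:P} gives
\[
\cP_{i,j}u(1)\ge2^{-\ell}\,\cP_{i,l+1}u(1)\ge2^{-\ell}(2+\alpha)^{-1}\,\cP_{i,l}u(\tfrac12).
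\]

(a) We have $\int_0^yf\le Dy^{1-\alpha_0}$. If $j\in G$ and $j-\ell\ge k$, iterating \eqref{eq:deep} gives
\begin{equation}\label{eq:el}
\int_0^{z_{j-\ell,j}}\cP_{k,j-\ell}f\le e_\ell:=D(K\ell^{-p})^{1-\alpha_0}+K\sum_{s>\ell}s^{-p}.
\end{equation}
Fix $\ell$ with $e_\ell\le1/2$. Then \eqref{eq:spread} gives $\cP_{k,j}f\ge c_\ell/2$. If instead $j-k<\ell$, then $\cP_{k,j}f\ge2^{-\ell}f(1)$.

For (b) and (c) we use the following coupling. Start from nonincreasing probability densities $u_0,u_0'$ at time $j_0=k$, and take times $j_1,j_2,\dots$ with $j_i-j_{i-1}\ge\ell$. Define $u_i$ and $u_i'$ by subtracting from both $\cP_{j_{i-1},j_i}u_{i-1}$ and $\cP_{j_{i-1},j_i}u'_{i-1}$ the smaller of their two values at $1$. Then $u_i$ and $u_i'$ are nonnegative and nonincreasing, and have a common integral $M_i$. Moreover $u_i-u_i'=\cP_{k,j_i}(u_0-u_0')$, so
\[
\|\cP_{k,j}(u_0-u_0')\|_{L^1(m)}\le2M_i\qquad\text{for }j\ge j_i .
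\]
Let $R_i$ be the larger of the integrals of $\cP_{j_{i-1},j_i-\ell}u_{i-1}$ and $\cP_{j_{i-1},j_i-\ell}u'_{i-1}$ over $[0,z_{j_i-\ell,j_i}]$. By \eqref{eq:spread},
\begin{equation}\label{eq:rec}
M_i\le(1-c_\ell)M_{i-1}+c_\ell R_i .
\end{equation}

(b) Take $u_0=f$ and $u_0'=h_k$, and let $j_i$ be the $(i\ell)$-th good time after $k$. Since $u_i\le\cP_{k,j_i}f$ and $u_i'\le h_{j_i}$, \eqref{eq:el} gives $R_i\le e_\ell$. So $M_i\le e_\ell+(1-c_\ell)^i$. Choose $\ell$, and then $i$, to make this at most $\zeta/2$, and put $N=i\ell$.

(c) Let $q\in\{p-1,p\}$, and suppose that $\int_0^yu_0$ and $\int_0^yu_0'$ are at most $Dy^{q/p}$ for all $y\in[0,1]$. Take $j_i=k+i\ell$. All times are good, so iterating \eqref{eq:deep} gives
\[
R_i\le C(i\ell)^{-q}+K\ell^{1-p}\sum_{r=0}^{i-2}M_r\,(i-1-r)^{-p}.
\]
Suppose that $M_r\le A(r+1)^{-q}$ for all $r<i$, where $A\ge1$. Then $R_i\le C\ell^{1-p}Ai^{-q}$, with $C$ independent of $\ell$ and $A$. Fix $\ell$ with $C\ell^{1-p}\le1/2$. By \eqref{eq:rec},
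\[
M_i\le(1-c_\ell/2)\,Ai^{-q}\le A(i+1)^{-q}
\]
as soon as $i\ge i_0$, where $i_0$ does not depend on $A$. With $A=(i_0+1)^q$, induction gives $M_i\le A(i+1)^{-q}$ for all $i$. Hence $\|\cP_{k,j}(u_0-u_0')\|_{L^1(m)}\le C(j-k+1)^{-q}$.

The case $q=p$ is the first bound in (c). For the second, write
\[
\cP_{k,j}\one-h_j=\sum_{a=1}^k\cP_{a,j}(\one-P_a\one)+\cP_{0,j}(\one-h_0).
\]
Use $q=p$ for each term of the sum, since $P_a\one\le D$. Use $q=p-1$ for the last term, since $\int_0^yh_0\le y^{1-\alpha}$.
\end{proof}

\begin{thebibliography}{AHNTV15}

\bibitem[AHNTV15]{AHNTV15} R.~Aimino, H.~Hu, M.~Nicol, A.~T\"or\"ok and S.~Vaienti. Polynomial loss of memory for maps of the interval with a neutral fixed point. \emph{Discrete Contin. Dyn. Syst.} 35 (2015).

\bibitem[BB16]{BB16} W.~Bahsoun and C.~Bose. Mixing rates and limit theorems for random intermittent maps. \emph{Nonlinearity} 29 (2016).

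\bibitem[BBD14]{BBD14} W.~Bahsoun, C.~Bose and Y.~Duan. Decay of correlation for random intermittent maps. \emph{Nonlinearity} 27 (2014).

\bibitem[BBR19]{BBR19} W.~Bahsoun, C.~Bose and M.~Ruziboev. Quenched decay of correlations for slowly mixing systems. \emph{Trans. Amer. Math. Soc.} 372 (2019).

\bibitem[BQT21]{BQT21} C.~Bose, A.~Quas and M.~Tanzi. Random composition of L-S-V maps sampled over large parameter ranges. \emph{Nonlinearity} 34 (2021).

\bibitem[DGM18]{DGM18} J.~Dedecker, S.~Gou\"ezel and F.~Merlev\`ede. Large and moderate deviations for bounded functions of slowly mixing Markov chains. \emph{Stoch. Dyn.} 18 (2018). arXiv:1607.06224.

\bibitem[DHL25]{DHL25} D.~Dragi\v{c}evi\'c, Y.~Hafouta and J.~Lepp\"anen. Decay of correlations and limit theorems for random intermittent maps. arXiv:2511.02359.

\bibitem[FN71]{FN71} D.~Kh.~Fuk and S.~V.~Nagaev. Probability inequalities for sums of independent random variables. \emph{Theory Probab. Appl.} 16 (1971).

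\bibitem[GM14]{GM14} S.~Gou\"ezel and I.~Melbourne. Moment bounds and concentration inequalities for slowly mixing dynamical systems. \emph{Electron. J. Probab.} 19 (2014).

\bibitem[KM22]{KM22} C.~Kerriou and P.~M\"orters. The fewest-big-jumps principle and an application to random graphs. arXiv:2206.14627.

\bibitem[KL21]{KL21} A.~Korepanov and J.~Lepp\"anen. Loss of memory and moment bounds for nonstationary intermittent dynamical systems. \emph{Comm. Math. Phys.} 385 (2021). arXiv:2007.07616.

\bibitem[KL24]{KL24} A.~Korepanov and J.~Lepp\"anen. Improved polynomial rates of memory loss for nonstationary intermittent dynamical systems. arXiv:2410.20994.

\bibitem[LSV99]{LSV99} C.~Liverani, B.~Saussol and S.~Vaienti. A probabilistic approach to intermittency. \emph{Ergodic Theory Dynam. Systems} 19 (1999).

\bibitem[Mel09]{Mel09} I.~Melbourne. Large and moderate deviations for slowly mixing dynamical systems. \emph{Proc. Amer. Math. Soc.} 137 (2009).

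\bibitem[MN08]{MN08} I.~Melbourne and M.~Nicol. Large deviations for nonuniformly hyperbolic systems. \emph{Trans. Amer. Math. Soc.} 360 (2008).

\bibitem[Nag79]{Nag79} S.~V.~Nagaev. Large deviations of sums of independent random variables. \emph{Ann. Probab.} 7 (1979).

\bibitem[NPT21]{NPT21} M.~Nicol, F.~Perez Pereira and A.~T\"or\"ok. Large deviations and central limit theorems for sequential and random systems of intermittent maps. \emph{Ergodic Theory Dynam. Systems} 41 (2021). arXiv:1909.07435.

\bibitem[PS09]{PS09} M.~Pollicott and R.~Sharp. Large deviations for intermittent maps. \emph{Nonlinearity} 22 (2009).

\bibitem[RBZ19]{RBZ19} C.-H.~Rhee, J.~Blanchet and B.~Zwart. Sample path large deviations for L\'evy processes and random walks with regularly varying increments. \emph{Ann. Probab.} 47 (2019).

\bibitem[You99]{You99} L.-S.~Young. Recurrence times and rates of mixing. \emph{Israel J. Math.} 110 (1999).

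\end{thebibliography}

\end{document}
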